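\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcor}[alphtheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Well-spaced hyperbolic TSP in polynomial time]{Well-spaced hyperbolic travelling salesman tours in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a shortest tour through $n$ points of the hyperbolic plane, at pairwise distance at least $\alpha\in(0,1]$, can be found in time $n^{\cO(1/\alpha)}$. This is polynomial for fixed $\alpha$, which answers a question of Kisfaludi-Bak. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor.
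\end{abstract}

\maketitle

\section{Introduction}

The \emph{travelling salesman problem} (TSP) asks for a shortest closed curve through $n$ given points. In the Euclidean plane it is NP-hard \cite{Pap}. It can be solved there in time $2^{\cO(\sqrt n)}$, and this is best possible under the Exponential Time Hypothesis (ETH) \cite{BBKK}. Requiring the points to be far apart does not help, since any instance can be rescaled. The hyperbolic plane $\HH$ of curvature $-1$ cannot be rescaled, and there the density of the input matters. We measure it as follows.

\begin{definition}[Spaced and sparse sets]
Let $0<\alpha\le 1$ and let $k\geq 1$ be an integer. A set $P\subset\HH$ is \emph{$\alpha$-spaced} if its points are at pairwise distance at least $\alpha$. It is \emph{$(\alpha,k)$-sparse} if each closed disc of radius $\alpha$ contains at most $k$ of its points.
\end{definition}

Kisfaludi-Bak \cite{KB} solved TSP for $\alpha$-spaced sets in time $n^{\cO(\log^2 n/\alpha)}$. To our knowledge this is still the best bound for constant $\alpha$. He asked whether that case admits an $n^{\cO(\log n)}$ or even a polynomial algorithm, or else a conditional superpolynomial lower bound. We prove that it admits a polynomial algorithm, and that sparseness is enough.

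\begin{restatable}{alphtheorem}{mainupper}\label{thm:upper}
There is a deterministic algorithm which, given $\alpha$, $k$ and an $(\alpha,k)$-sparse set of $n$ points in $\HH$, finds a shortest tour in time $n^{\cO(k/\alpha)}$.
\end{restatable}

As is customary for exact geometric TSP, time is measured on a real RAM: arithmetic operations, comparisons, square roots and evaluations of the distance have unit cost. The constant in the exponent is absolute, and we have not tried to keep it small.

Our second result shows that the dependence on $\alpha$ is the right one. It concerns the ordinary bit model, with points given by rational coordinates in the upper half-plane.

\begin{restatable}{alphtheorem}{mainlower}\label{thm:lower}
Assume ETH, and let $g$ be a computable function. No algorithm, given an integer $r\geq 1$ and a $(1/r)$-spaced subset of $\HH$ of encoding length $N$, finds a shortest tour in time $g(r)N^{o(r)}$.
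\end{restatable}

An $\alpha$-spaced set is $(\alpha/3,1)$-sparse, so Theorem~\ref{thm:upper} has the following consequence.

\begin{alphcor}
TSP for $\alpha$-spaced subsets of $\HH$ can be solved in time $n^{\cO(1/\alpha)}$. In particular, it can be solved in polynomial time when $\alpha$ is constant, and in time $2^{o(\sqrt n)}$ when $\alpha=\omega(\log n/\sqrt n)$.
\end{alphcor}

Polynomial algorithms were already known for some related problems in which the admissible edges are prescribed. Examples are Hamiltonicity of hyperbolic unit disc graphs \cite{KB2}, and problems on planar hyperbolic graphs, whose tree-width is logarithmic; see \cite{KMLWW}. In our setting any two points may be joined, and a shortest tour may need very long edges. For arbitrary point sets in hyperbolic space there are approximation schemes, due to Krauthgamer--Lee \cite{KL} and, with optimal dependence on the error, to Kisfaludi-Bak, Odak, Singh and van Wordragen \cite{KOSW}.

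\subsection{Outline}

Our argument has parallels with the proof by MacManus and Miraftab \cite{MM} that hyperbolic planar graphs have logarithmic separation profile. They ignore the intrinsic geometry of a finite subgraph and decompose it along a tree supplied by the ambient space. Planarity then turns ambient control into separators of logarithmic size. They also enclose the subgraph in an `efficient hull' of polynomial size, built from the geodesics between pairs of its vertices.

Like them, we use an ambient decomposition, with the unknown shortest tour in the role of the subgraph. The highest points of the geodesics between pairs of input points form a hull of polynomial size. We decompose the tour along a tree whose branching is governed by this hull. Each piece is bounded by a horocyclic arc of bounded length and two curves running to infinity.

The theorems of \cite{MM} cannot simply be quoted here, because small separators are not enough. An algorithm which does not know the tour has to guess the edges crossing each separator, and guessing $\cO(\log n)$ long edges takes time $n^{\cO(\log n)}$. We need separators whose entire description has $\cO(\log n)$ \emph{bits}. The main new step, Proposition~\ref{prop:curve}, obtains them by letting the curves depend on the tour. When a curve meets a long edge, either an endpoint of that edge is cheap to describe, or the edge leads to a place where far fewer input points remain ahead. In the second case the curve follows the edge. It crosses nothing while doing so, as the tour is a Jordan curve, and the progress made pays for the description. Theorem~\ref{thm:upper} then follows by dynamic programming, using the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN}.

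For Theorem~\ref{thm:lower} we draw an $m\times m$ grid in $\HH$ with exponentially stretched rows, an idea taken from \cite{KB2}. We arrange that only edges which the tour is forced to use get stretched.

\section{Preliminaries}

Until the end of \S\ref{sec:upper}, $P$ is an $(\alpha,k)$-sparse set of $n\ge3$ points, and
\[
\kappa:=k/\alpha\geq 1.
\]
We assume that $P$ does not lie on a single geodesic, as otherwise it is optimal to visit the points in order. Logarithms are to base $2$, and implied constants are absolute.

\subsection{The hyperbolic plane}

We use the upper half-plane model. A point $z$ has \emph{abscissa} $x(z)$ and \emph{height} $y(z)>0$, and $|zz'|$ denotes hyperbolic distance. Geodesics are vertical lines and semicircles centred on the real axis. For $0<s\le s'=\cO(1)$, a disc of radius $s'$ is covered by $\cO((s'/s)^2)$ discs of radius $s$. Hence a set of diameter $\cO(1)$ contains $\cO(\kappa^2)$ points of $P$.

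An \emph{edge} is a geodesic segment between two points of $P$. It is \emph{long} if its length exceeds $1$, and \emph{short} otherwise. Its \emph{top} is its unique highest point. The top divides the edge into two \emph{legs}, one of which may be a single point. Each leg runs from the top to an endpoint of the edge, called the \emph{foot} of that leg, and height strictly decreases along it.

\begin{lemma}\label{lem:leg}
If $z,z'$ lie on one leg and $y(z')\le y(z)$, then $|x(z)-x(z')|\le y(z)$.
\end{lemma}

\begin{proof}
This is clear for a vertical leg. Otherwise, after a translation and a reflection, the leg lies on the quarter circle $x^2+y^2=R^2$, $x\ge0$. Then $x(z)\le x(z')\le R\le x(z)+y(z)$.
\end{proof}

\subsection{Shortest tours}

A \emph{tour} is a set of edges forming a Hamiltonian cycle on $P$. By the triangle inequality, no closed curve through $P$ is shorter than a shortest tour. The next three lemmas are hyperbolic versions of known Euclidean facts. For the first see \cite{QS}, and for the other two see \cite{SW,BBKK}.

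\begin{lemma}\label{lem:simple}
A shortest tour is a simple closed curve.
\end{lemma}

\begin{proof}
Let $c$ be a unit-speed parametrisation by a circle, and suppose $c(s)=c(t)$ with $s\ne t$. Then $c$ has no corner at $s$, since cutting the corner would give a shorter closed curve which still passes through $P$. Likewise it has no corner at $t$. The same applies to the curve obtained by reversing the loop between $s$ and $t$, so $c'(s)=-c'(t)$. Thus $c(s+u)=c(t-u)$ for small $|u|$. By the same reasoning this identity persists in both directions, with no corner appearing, until the two parameters coincide. So $c$ runs along one geodesic segment and back, contrary to our assumption on $P$.
\end{proof}

\begin{lemma}\label{lem:packing}
For $0<s\le1$, a disc of radius $s$ meets $\cO(1)$ edges of length greater than $s$ of any shortest tour.
\end{lemma}

\begin{proof}
Orient the tour. Distinct edges $ab$ and $cd$ satisfy $|ac|+|bd|\ge|ab|+|cd|$, since replacing them by $ac$ and $bd$ gives a tour. Each edge $ab$ under consideration contains a subsegment $a'b'$ of length $s$, with the same orientation, inside the concentric disc of radius $2s$. Cover that disc by $\cO(1)$ sets of diameter less than $s$. If $a',c'$ lay in one of these sets and $b',d'$ also lay in one, then
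\[
|ac|+|bd|<\big(|aa'|+s+|c'c|\big)+\big(|bb'|+s+|d'd|\big)=|ab|+|cd|,
\]
a contradiction. So there is at most one edge for each ordered pair of sets.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\sigma$ be a horizontal or vertical segment of hyperbolic length $\cO(1)$. Any shortest tour has $\cO(1)$ long edges meeting $\sigma$. Moreover, in time $2^{\cO(\kappa)}n^{\cO(1)}$ one can list $2^{\cO(\kappa)}$ subsets of $P$, each of size $\cO(\kappa)$, such that for every shortest tour one of these subsets contains both ends of all its short edges meeting $\sigma$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:packing}. For $i\ge0$ with $s_i:=2^i\alpha<2$, let $N_i$ be the set of points of $P$ within distance $s_i$ of $\sigma$. This neighbourhood of $\sigma$ is covered by $\cO(s_i/\alpha^2)$ discs of radius $\alpha$, so $|N_i|\le C2^i\kappa$ for a large constant $C$.

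Consider the edges of a shortest tour which meet $\sigma$. Those of length at most $s_0$ have their ends in $N_0$. For $i\ge1$, those with length in $(s_{i-1},s_i]$ have their ends in $N_i$, and by Lemma~\ref{lem:packing} these ends number $\cO(1/s_i)\le C\kappa/2^i$. We therefore list all sets consisting of $N_0$ together with at most $C\kappa/2^i$ points of each further $N_i$. They have size $\cO(\kappa)$, and their number is at most
\[
\prod_{i\ge1}(e4^i)^{C\kappa/2^i}=2^{\cO(\kappa)}.\qedhere
\]
\end{proof}

\section{Separating curves from long edges}\label{sec:curves}

A \emph{descending curve} from a point $(a,h)$ consists of finitely many horizontal segments and arcs along which height strictly decreases, followed by a vertical ray tending to the real axis. For $0<y\le h$, let $f_\gamma(y)$ be the largest abscissa of a point of such a curve $\gamma$ at height $y$. A point $z$ with $y(z)\le h$ is \emph{left} of $\gamma$ if $x(z)\le f_\gamma(y(z))$, and \emph{right} of $\gamma$ otherwise. A path which stays below height $h$ and joins a left point to a right point meets $\gamma$.

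The aim of this section is the following statement.

\begin{proposition}\label{prop:curve}
Given $(a,h)\in\HH$, one can list in time $n^{\cO(\kappa)}$ a family of pairs $(L,Z)$ of subsets of $P$, with $|Z|=\cO(\kappa\log n)$, which has the following property. For every shortest tour $T$ there are a descending curve $\gamma$ from $(a,h)$ and a listed pair $(L,Z)$ such that:
\begin{enumerate}
\item $|f_\gamma(y)-a|\le8h$ and $|f_\gamma(y')-f_\gamma(y)|\le400y$ whenever $0<y'\le y\le h$;
\item $L$ is the set of points of $P$ left of $\gamma$;
\item every leg of $T$ which meets $\gamma$ has its foot in $Z$.
\end{enumerate}
\end{proposition}

\subsection{A process on intervals}

We begin with a process which makes no reference to a tour. Intervals are of the form $[u,u')$. An interval $A$ has length $|A|$ and midpoint $c(A)$, and $sA$ is the concentric interval of length $s|A|$. Let $w(A)$ be the number of points of $P$ with abscissa in $A$. Let $J(A)$ be the half of $A$ with the smaller value of $w$, taking the left half in case of a tie. Put
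\[
t(A):=w(J(A)),\qquad W(A):=w(16A),
\]
so that $t(A)\le W(A)/2$.

Divide $8A$ into $512$ intervals of length $|A|/64$. These, and all intervals obtained from them by repeated halving, are the \emph{cells} of $A$. Let
\[
P_A:=\{v\in P: x(v)\in 8A,\ y(v)\le|A|\}.
\]
For $v\in P_A$, define
\[
\mu_A(v):=\min\{t(B): B\text{ is a cell of }A,\ x(v)\in B,\ |B|>y(v)\},
\]
where $\min\emptyset=\infty$. When $\mu_A(v)$ is finite, let $B_A(v)$ be the longest cell attaining the minimum. Both can be computed by inspecting at most $n+1$ nested cells, since $w$ drops at each halving until a cell with $t(B)=0$ is reached.

Points with a large value of $\mu_A$ are scarce, and hence cheap to describe.

\begin{lemma}\label{lem:scarce}
Let $0<\tau\le W(A)$ and $\lambda=W(A)/\tau$. Then $\cO(\kappa^2\lambda)$ points $v\in P_A$ satisfy $\mu_A(v)\ge\tau$. If $\tau\le\mu_A(v)<\infty$, then $|B_A(v)|\ge2^{-\lambda-5}|A|$.
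\end{lemma}

\begin{proof}
Call a cell $B$ \emph{rich} if $t(B')\ge\tau$ for every cell $B'\supseteq B$. The rich cells and their halves form a forest of full binary trees, whose internal nodes are the rich cells. The leaves are disjoint subintervals of $8A$, each with $w\ge\tau$. Hence there are at most $\lambda$ rich cells.

Suppose $\mu_A(v)\ge\tau$. If $y(v)\ge|A|/64$, then $v\in 8A\times[|A|/64,|A|]$. Otherwise the shortest cell $B$ with $x(v)\in B$ and $|B|>y(v)$ is rich, and $v\in B\times[|B|/2,|B|]$. So $v$ lies in one of at most $\lambda+1$ sets of diameter $\cO(1)$, which gives the first assertion. For the second, $B_A(v)$ and all cells containing it are rich, so there are at most $\lambda$ of these cells.
\end{proof}

\begin{definition}[Steps and runs]\label{def:step}
A \emph{step} takes an interval $A$ and a set $\Phi\subset P_A$. Write $t=t(A)$, $W=W(A)$ and $\mu=\min_{v\in\Phi}\mu_A(v)$. There are three types.
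\begin{itemize}
\item If $t=0$, the step is \emph{final}. Put $\tau=0$.
\item If $t>0$ and $\mu\ge t^2/W$, the step is \emph{straight}. Put $\tau=t^2/W$ and $A'=\frac1{16}J(A)$.
\item If $t>0$ and $\mu<t^2/W$, the step is \emph{guided}. Its \emph{guide} is the first $v\in\Phi$, in a fixed order on $P$, with $\mu_A(v)=\mu$. Put $\tau=\mu$ and $A'=B_A(v)$.
\end{itemize}
The \emph{cost} of the step is $\lambda=W/\tau$ if $\tau>0$, and $\lambda=n^2$ if $\tau=0$. A \emph{run} is a sequence of steps $(A_i,\Phi_i)$, $i=0,1,\dots$, with $A_{i+1}=A_i'$, continued until a final step occurs.
\end{definition}

In both non-final cases we have $16A'\subset16A$ and $|A'|\le|A|/32$. The next lemma says that the cost of each step is paid for by a fall in the quantity $Wt$.

\begin{lemma}\label{lem:cost}
Every run is finite. Its costs satisfy $\lambda_i\ge4$ and $\prod_i\lambda_i\le n^8$. In particular, it has at most $4\log n$ steps.
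\end{lemma}

\begin{proof}
If $\tau>0$, then $1/W\le\tau\le t^2/W\le W/4$. So $4\le\lambda\le n^2$ in all cases. We claim that a step with $\tau>0$ satisfies
\begin{equation}\label{eq:potential}
W(A')\,t(A')\le Wt/\sqrt\lambda.
\end{equation}
In a straight step $W(A')=t$, so $W(A')t(A')\le t^2=W\tau$. In a guided step $W(A')\le W$ and $t(A')=\tau$, so again $W(A')t(A')\le W\tau$. Since $\tau\sqrt\lambda=\sqrt{\tau W}\le t$, we obtain \eqref{eq:potential}.

A non-final step with $\tau=0$ is followed by a final step. At every non-final step, $Wt$ is a positive integer which is at most $n^2$. Hence \eqref{eq:potential} shows that the run is finite, and that the product of all its costs except the last two is at most $n^4$. The last two contribute at most $n^4$.
\end{proof}

\subsection{Following the tour}

We now use the tour to select a run, and draw a curve alongside it. The \emph{frame} of an interval $A$ is the union of two segments of bounded hyperbolic length: the \emph{bar} $\overline{3A}\times\{|A|\}$ and the \emph{stem} $\{c(J(A))\}\times[|A|/32,|A|]$. From any point of the bar, one can reach any point of the frame by moving along the bar and then, if necessary, down the stem.

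\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Let $T$ be a shortest tour, and let $A_0$ have midpoint $a$ and length $h$. Given $A_i$, let $\Phi_i$ be the set of feet of those legs of long edges of $T$ which meet the frame of $A_i$. By Lemma~\ref{lem:leg} we have $\Phi_i\subset P_{A_i}$, and by Lemma~\ref{lem:local} we have $|\Phi_i|\le C_0$ for an absolute constant $C_0$. This defines a run $(A_i,\Phi_i)_{0\le i\le\ell}$. Write $h_i=|A_i|$ for $i\le \ell$, and $h_{\ell+1}=0$.

The $i$th part of $\gamma$ starts at a point $z_i$ on the bar of $A_i$, where $z_0=(a,h)$. It is drawn according to the type of step $i$.
\begin{itemize}
\item \emph{Straight.} Move within the frame to the bottom of the stem. This point $z_{i+1}$ lies on the bar of $A_{i+1}$.
\item \emph{Guided, with guide $v$.} Move within the frame to a point on a leg with foot $v$. This point has height at least $h_i/32>h_{i+1}>y(v)$, so we may follow the leg down to its point $z_{i+1}$ of height $h_{i+1}$. As $x(v)\in A_{i+1}$, Lemma~\ref{lem:leg} shows that $z_{i+1}$ lies on the bar of $A_{i+1}$.
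\item \emph{Final.} Move to the bottom of the stem and continue vertically down.
\end{itemize}

Apply Lemma~\ref{lem:local} to the bar and the stem of $A_i$. Let $Y_i$ be the union of two listed sets which together contain the ends of all short edges of $T$ meeting the frame. Put $Z=\bigcup_i(\Phi_i\cup Y_i)$, and define $L$ by (2).

\begin{claim}
Property (3) holds.
\end{claim}

\begin{proof}
A leg which meets one of the frames has its foot in $Z$ by construction. Consider the arc of a leg followed in a guided step. Apart from its initial point, which is on the frame, this arc contains neither the top nor the foot of that leg. By Lemma~\ref{lem:simple} it therefore meets no other leg outside the frame. Finally, a leg meeting the last ray below the stem would have a foot with abscissa within $h_\ell/32$ of $c(J(A_\ell))$. This is impossible, as $|J(A_\ell)|=h_\ell/2$ and $w(J(A_\ell))=0$.
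\end{proof}

Put $c_i=c(A_{i+1})$ for $i<\ell$, and $c_\ell=c(J(A_\ell))$.

\begin{claim}
Property (1) holds, and
\begin{equation}\label{eq:corridor}
|f_\gamma(y)-c_i|\le200y\qquad\text{for }h_{i+1}<y\le h_i.
\end{equation}
\end{claim}

\begin{proof}
A point on the frame of $A_i$ has height $y\ge h_i/32$, and its abscissa is within $\frac32h_i+4h_i\le176y$ of $c_i$. A point of height $y$ on the arc followed in a guided step has abscissa within $y$ of $x(v)$, and $|x(v)-c_i|\le h_{i+1}/2\le y$. The last ray has abscissa $c_\ell$. This proves \eqref{eq:corridor}.

The $i$th part of $\gamma$ has abscissae in $\overline{5A_i}$, and the intervals $16A_i$ are nested. So from $z_i$ onwards the abscissa stays within $8h_i$ of $c(A_i)$. Taking $i=0$ gives the first inequality in (1). For the second, suppose $h_{i+1}<y\le h_i$ and $y'\le y$. If $y'>h_{i+1}$, apply \eqref{eq:corridor} twice. Otherwise combine \eqref{eq:corridor} with $|f_\gamma(y')-c_i|\le8h_{i+1}\le8y$.
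\end{proof}

It remains to produce $(L,Z)$ without knowing $T$. Let $L_i$ be the set of points of $L$ with height in $(h_{i+1},h_i]$.

\begin{claim}\label{claim:sides}
Given only $(A_i,\Phi_i)$, one can list in polynomial time $(\kappa\lambda_i)^{\cO(1)}$ sets, one of which is $L_i$.
\end{claim}

\begin{proof}
The step determines $h_i$, $h_{i+1}$ and $c_i$. Let
\[
M_i=\{v\in P: h_{i+1}<y(v)\le h_i,\ |x(v)-c_i|\le200y(v)\}.
\]
By \eqref{eq:corridor}, a point of $P\setminus M_i$ in this range of heights belongs to $L_i$ exactly when its abscissa is less than $c_i$. We also have $|M_i|=\cO(\kappa^2\lambda_i)$. This is trivial if $\tau_i=0$. Otherwise $h_i/h_{i+1}\le2^{\lambda_i+5}$, by definition for a straight step and by Lemma~\ref{lem:scarce} for a guided one. Cutting at the heights $2^{-j}h_i$ then divides $M_i$ into $\cO(\lambda_i)$ sets of bounded diameter.

The set $L_i\cap M_i$ is determined by the known position of the stem, together with the way $M_i$ is split by each of the following: the vertical line $x=f_\gamma(h_i)$; the horizontal line on which $\gamma$ leaves the frame; the complete geodesic containing the followed leg; and, if that geodesic is a semicircle, the vertical line through its centre. One further bit records which half of the semicircle contains the leg. The map $(x,y)\mapsto(x,x^2+y^2)$ sends geodesics into straight lines. So there are $\cO(1+|M_i|^2)$ possibilities for each of these splittings, and they can be listed in polynomial time.
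\end{proof}

The algorithm goes through all runs starting at $A_0$ in which $|\Phi_i|\le C_0$ for every $i$. At each step it tries every choice of $Y_i$ from Lemma~\ref{lem:local} and every choice of $L_i$ from Claim~\ref{claim:sides}. It outputs $\big(\bigcup L_i,\bigcup(\Phi_i\cup Y_i)\big)$. The pair constructed above is among the outputs, and every output has $|Z|=\cO(\kappa\log n)$ by Lemma~\ref{lem:cost}.

To count the outputs, put $j_i=\lceil\log\lambda_i\rceil$. By Lemma~\ref{lem:cost}, these are positive integers with sum at most $16\log n$. So there are $n^{\cO(1)}$ possible sequences $(j_i)$. Fix one, and suppose $A_i$ is known. If $\tau_i>0$, then every $v\in\Phi_i$ satisfies
\[
\mu_{A_i}(v)\ge\tau_i\ge W(A_i)/2^{j_i},
\]
and by Lemma~\ref{lem:scarce} there are only $\cO(\kappa^22^{j_i})$ such points. If $\tau_i=0$, then $|P|\le2^{j_i}$. Either way, there are $2^{\cO(\kappa+j_i)}$ choices for $(\Phi_i,Y_i,L_i)$. Multiplying over the at most $4\log n$ steps gives $n^{\cO(\kappa)}$ outputs. The choices available at one step can be generated in time $2^{\cO(\kappa)}n^{\cO(1)}$, so the total time is $n^{\cO(\kappa)}$.
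\end{proof}

\section{Shortest tours via hulls}\label{sec:upper}

We now assemble the curves of \S\ref{sec:curves} into a decomposition of the tour, and prove Theorem~\ref{thm:upper}.

\subsection{Decomposing along the hull}

A \emph{pattern} is a function $d\colon P\to\{0,1,2\}$. The pattern of a set of edges with maximum degree at most two is its degree function. Let $\cD$ be a set of patterns. A \emph{$\cD$-decomposition} of a tour $T$ is a recursive partition of the edge set of $T$ into two non-empty parts, continued down to single edges, such that every set which occurs has its pattern in $\cD$.

\begin{proposition}\label{prop:decomp}
In time $n^{\cO(\kappa)}$ one can compute a set $\cD$ of patterns, each taking the value $1$ at $\cO(\kappa\log n)$ points, such that every shortest tour has a $\cD$-decomposition.
\end{proposition}

\begin{proof}
Let the \emph{hull} $K$ consist of $P$ and the tops of all $\binom n2$ edges, so that $|K|\le n^2$. Order $K$ by increasing height, breaking ties arbitrarily, and let $K_j$ be the set of its first $j$ points. The \emph{spread} of a set is the largest difference between the abscissae of two of its points.

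Fix a shortest tour $T$, and let $Q\subset K$ consist of $P$ and the tops of the edges of $T$. We partition $Q$ recursively. Apart from some singletons, each part will have the form
\begin{equation}\label{eq:part}
S=\{q\in Q\cap K_j: q\text{ is right of }\gamma_-\text{ and left of }\gamma_+\},
\end{equation}
and will come with a number $h>0$ such that:
\begin{enumerate}
\item[(a)] the points of $K_j$ have height at most $h$, and the other points of $K$ have height at least $h$;
\item[(b)] the spread of $S$ is at most $1000h$;
\item[(c)] each of $\gamma_\pm$ is either a curve given by Proposition~\ref{prop:curve}, starting at height at least $h$, or is absent and imposes no condition.
\end{enumerate}
We begin with $S=Q$, $j=|K|$, both curves absent, and $h$ large. Suppose $|S|\ge2$. Let $q$ be the last point of $S$ in our order, and let $D$ be the spread of $S$.

If $y(q)\ge D/1000$, split $S$ into $\{q\}$ and $S\setminus\{q\}$. For the second part keep the curves, lower $h$ to $y(q)$, and let $K_j$ be the set of points preceding $q$. Then \eqref{eq:part} and (a)--(c) still hold.

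If $y(q)<D/1000$, lower $h$ to $D/1000$ and let $K_j$ be the set of points of height less than $h$. This does not change $S$. Let $q_-$ and $q_+$ be points of $S$ with least and greatest abscissa. Let $\gamma$ be the curve given by Proposition~\ref{prop:curve} for the starting point
\begin{equation}\label{eq:start}
\left(\frac{x(q_-)+x(q_+)}2,\ \frac{x(q_+)-x(q_-)}{1000}\right).
\end{equation}
Since $q_-$ is right of $\gamma_-$, part (1) of that proposition gives
\[
f_{\gamma_-}(y)<x(q_-)+400h<x(q_-)+492h\le f_\gamma(y)\qquad\text{for all }y\le h.
\]
Similarly $f_\gamma(y)\le x(q_+)-492h<f_{\gamma_+}(y)$. So $\gamma$ stays between the two old curves and separates $q_-$ from $q_+$. It splits $S$ into two non-empty sets of the form \eqref{eq:part}, with curves $(\gamma_-,\gamma)$ and $(\gamma,\gamma_+)$, and both satisfy (a)--(c).

For each part $S$, let $E(S)$ be the set of edges of $T$ whose top lies in $S$. If $S$ is a singleton then $|E(S)|\le2$, by Lemma~\ref{lem:simple}. After splitting these pairs and discarding empty sets and repetitions, we obtain a recursive partition of the edges of $T$. It remains to list its possible patterns.

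Let $S\ne Q$ be a part of the form \eqref{eq:part}, and pick $q_0\in S$. The \emph{lid} of $S$ is the horizontal segment at height $h$ consisting of the points with abscissa within $1001h$ of $x(q_0)$. Its hyperbolic length is $2002$.

\begin{claim}\label{claim:degree}
Let $v\in P$, and suppose that neither leg of $T$ with foot $v$ meets $\gamma_-$, $\gamma_+$ or the lid. Then $v$ has degree $2$ in $E(S)$ if $v\in S$, and degree $0$ otherwise.
\end{claim}

\begin{proof}
If not, some leg with foot $v$ has one end $p\in S$ and its other end $p'\in Q\setminus S$. Suppose the leg stays below height $h$. Then $p'\in K_j$ by (a), so $p$ and $p'$ are on different sides of $\gamma_-$ or of $\gamma_+$, and the leg meets that curve. Otherwise the leg has a point $z$ of height $h\ge y(p)$. Lemma~\ref{lem:leg} gives $|x(z)-x(p)|\le h$, so $z$ lies on the lid by (b).
\end{proof}

Let $(L_\pm,Z_\pm)$ be the pairs belonging to $\gamma_\pm$. For absent curves we take $L_-=\emptyset$, $L_+=P$ and $Z_\pm=\emptyset$. By Lemma~\ref{lem:local}, the ends of all edges of $T$ meeting the lid lie in a set $Z_0$ consisting of a listed set and $\cO(1)$ further points. By Claim~\ref{claim:degree}, outside $Z_-\cup Z_0\cup Z_+$ the pattern of $E(S)$ equals twice the indicator function of $K_j\cap(L_+\setminus L_-)$.

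All of these data can be enumerated without knowing $T$. There are at most $|K|^2$ starting points \eqref{eq:start}, and so $n^{\cO(\kappa)}$ choices for $(L_\pm,Z_\pm)$. The number $h$ is the height of a point of $K$ or of a starting point. So there are $n^{\cO(1)}$ choices for $j$ and the lid, and $2^{\cO(\kappa)}n^{\cO(1)}$ choices for $Z_0$. Finally, there are $3^{\cO(\kappa\log n)}$ choices for the values on $Z_-\cup Z_0\cup Z_+$. Let $\cD$ consist of all the resulting patterns, the constant pattern $2$, and the patterns of all sets of one or two edges.
\end{proof}

\subsection{Representative path systems}

A \emph{path system} is a non-empty set of edges which, as an abstract graph, is a disjoint union of paths. A pattern does not record how the ends of the paths are paired, and there are too many pairings to store them all. The following lemma is a special case of the method of \cite{BCKN}. We recall its proof.

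\begin{lemma}\label{lem:rank}
Let $\mathcal A$ be a family of path systems with the same pattern $d$, and put $U=d^{-1}(1)$. In time polynomial in $n$, $|\mathcal A|$ and $2^{|U|}$, one can find $\mathcal A'\subset\mathcal A$ of size at most $2^{|U|}$ with the following property. Whenever $F\in\mathcal A$ and a path system $G$ partition the edges of a tour, there is $F'\in\mathcal A'$, no longer than $F$, such that $F'$ and $G$ partition the edges of a tour.
\end{lemma}

\begin{proof}
We may assume that $\mathcal A$ is non-empty, and fix $u_0\in U$. Let $F$ be a path system whose set of ends is $U$. For $u_0\in X\subset U$, put $\varphi_F(X)=1$ if each path of $F$ has both or neither of its ends in $X$, and $\varphi_F(X)=0$ otherwise. If $F$ and $G$ are path systems with patterns $d$ and $2-d$, then together they form a $2$-regular multigraph on $P$, each of whose $c$ cycles meets $U$. Hence
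\[
\sum_X\varphi_F(X)\varphi_G(X)=2^{c-1},
\]
which is odd exactly when this multigraph is a tour.

Go through $\mathcal A$ in order of increasing length. Keep $F$ if $\varphi_F$ is not in the span, over $\mathbb F_2$, of the vectors already kept. Every $\varphi_F$ is then a sum of vectors $\varphi_{F'}$, with each $F'$ kept and no longer than $F$. If $\varphi_F$ has odd inner product with $\varphi_G$, then so does one of these summands.
\end{proof}

\subsection{Deducing Theorem~\ref{thm:upper}}

We can now describe the algorithm.

\mainupper*

\begin{proof}
Compute $\cD$ by Proposition~\ref{prop:decomp}. Process the patterns $d\in\cD$ other than the constant $2$ in order of increasing $\sum_v d(v)$. For each $d$, collect the path systems with pattern $d$ which are single edges, or are edge-disjoint unions of two systems already stored. Reduce this family by Lemma~\ref{lem:rank}, and store the result. At the end, output a shortest tour among the unions of two stored systems. There are $n^{\cO(\kappa)}$ patterns, and $2^{\cO(\kappa\log n)}$ systems are stored for each. So the running time is $n^{\cO(\kappa)}$.

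For correctness, take a $\cD$-decomposition of a shortest tour and work upwards from its leaves. We replace each proper part by a stored system with the same pattern, while keeping a shortest tour. Indeed, suppose a proper part is a single edge, or that its two children have been replaced already. It is then a path system which the algorithm collected for its pattern, and the rest of the current tour is also a path system. Lemma~\ref{lem:rank} provides the replacement, and no pattern of a larger part changes. Once both children of the root have been replaced, we have a shortest tour which is the union of two stored systems.
\end{proof}

\section{Lower bounds via grids}

This section proves Theorem~\ref{thm:lower}. Recall that ETH asserts the existence of $c>0$ such that $3$-SAT with $n$ variables cannot be solved in time $\cO(2^{cn})$. An \emph{$m$-grid formula} is a CNF formula in which every clause has at most three literals and every variable occurs at most three times, given together with a subdivision of its incidence graph as a subgraph of the $m\times m$ grid. We use the following result of de Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden, who call this problem \textsc{Grid Embedded SAT}.

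\begin{theorem}[\cite{BBKMZ}]\label{thm:gridsat}
Under ETH, satisfiability of $m$-grid formulas cannot be decided in time $2^{o(m)}$.
\end{theorem}

We may assume that the incidence graph is connected and has an edge, by treating its components separately.

\subsection{Rings and wires}

A \emph{wired graph} is a plane graph made of disjoint cycles of length $4$, $6$ or $8$, called \emph{rings}, and disjoint paths of length at least two, called \emph{wires}. Each wire joins two ring vertices and otherwise avoids the rings, and each ring vertex is an end of exactly one wire. A $2$-factor of such a graph consists of all the wires and one of the two perfect matchings of each ring. In particular, subdividing the wires does not affect Hamiltonicity.

The following reduction combines standard devices; compare \cite{DF} for its first part and \cite{DR} for its second.

\begin{lemma}\label{lem:wired}
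From an $m$-grid formula one can construct, in polynomial time, a wired graph $H$ which is Hamiltonian if and only if the formula is satisfiable. Moreover, $H$ is drawn in an $\cO(m)\times\cO(m)$ array of square tiles taken from a fixed finite set, and only wires cross the sides of the tiles.
\end{lemma}

\begin{proof}
We first pass to an exact cover problem with a plane incidence graph. Replace a variable with $s$ occurrences by a cycle which alternates between $2s$ new elements and sets $T_1,F_1,\dots,T_s,F_s$. An exact cover must use either all the $T_i$ and no $F_i$, or the reverse. For the $i$th occurrence add an element $o$, lying in $F_i$ if the occurrence is positive and in $T_i$ if it is negative. Make each clause an element. For an occurrence $o$ in a clause $C$, add the sets $\{o\}$ and $\{o,C\}$. The latter can be used only when the literal is true. So an exact cover exists if and only if the formula is satisfiable.

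Choose a spanning tree of the dual of this incidence graph. Whenever an edge of this tree crosses the incidence between a set $X$ and an element $o$, replace $o$ in $X$ by a new element $a$. Add a further element $b$, and two \emph{special} sets $\{a,b\}$ and $\{b,o\}$. This subdivides the crossed edge and preserves the existence of an exact cover. Every cover uses at least one set from each special pair, and an exact cover uses precisely one.

Next, draw disjoint closed topological discs, called \emph{islands}, one for each element and one for each face. The island of an element is a thin neighbourhood of its incident edges, stopping just short of the sets containing it. The island of a face is a thickened tree running near the boundary of that face. We let each special set be approached by the islands of both its faces, and each other set by the island of one incident face. A set is thus approached by $s\in\{2,3,4\}$ islands. Replace it by a $2s$-gon whose alternate sides lie on the boundaries of these islands. The polygons are the rings of $H$. The remaining boundary arcs of the islands, subdivided, are the wires.

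The $2$-factors of $H$ correspond to families $\mathcal X$ of sets: the $2$-factor is the boundary of the union of all islands and the filled polygons of $\mathcal X$. It is a single cycle exactly when this union is a disc. This happens exactly when the bipartite graph of contacts between the islands and the members of $\mathcal X$ is a tree.

If $\mathcal X$ is an exact cover, this graph is a tree. Indeed, the special sets connect the face islands along the dual tree, each other member of $\mathcal X$ hangs from one face island, and each element is a leaf. Conversely, suppose the graph is a tree. Let there be $p$ elements and $f$ faces, and let $s'$ be the number of special sets in $\mathcal X$. Comparing the numbers of edges and vertices gives
\[
\sum_{X\in\mathcal X}|X|+s'=p+f-1.
\]
By connectedness $\mathcal X$ is a cover, so $\sum|X|\ge p$ and $s'\ge f-1$. Equality holds in both, and so the cover is exact.

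The construction adds a bounded amount of detail near each point of the original grid, and a bounded number of curves alongside each grid edge. It can therefore be carried out in a refinement of the grid by a fixed factor, which gives the required tiles.
\end{proof}

\subsection{Stretching the grid}

We realise $H$ as the tangency graph of a family of discs. Using disjoint discs to bound the length of a tour from below is the classical method of control zones \cite{JP}.

\begin{lemma}\label{lem:discs}
Let $H$ be given by Lemma~\ref{lem:wired}, and let $\varepsilon>0$ be smaller than a suitable absolute constant. There is a family of at most $m^{\cO(1)}2^{\cO(\varepsilon m)}$ discs in $\HH$, with disjoint interiors and radii $\Theta(\varepsilon)$, whose tangency graph is $H$ with its wires subdivided. Discs which are not tangent are at distance $\Omega(\varepsilon)$.
\end{lemma}

\begin{proof}
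For each type of tile, fix a family of Euclidean discs in the unit square which realises its drawing. A ring is realised by equal discs arranged in a circle, and a piece of wire by a chain of small discs. Where a wire leaves the tile, its chain ends in a \emph{port} disc tangent to that side. All other discs avoid the sides.

Number the rows from the top by $j=0,1,\dots$, and put $y_j=(1-2\varepsilon)^j$. Scale the tile in column $i$ and row $j$ to have Euclidean side $\varepsilon y_j$, and centre it at $(2\varepsilon i,y_j)$. The gap between rows $j$ and $j+1$ has Euclidean height $\varepsilon(1+\varepsilon)y_j$. The gap between neighbours in one row has Euclidean width between $\varepsilon$ and $2\varepsilon$.

The centres of two matching ports are joined by a Euclidean segment which is horizontal, or is within an angle $\cO(\varepsilon)$ of vertical. Connect the two ports by a chain of equal tangent discs centred on this segment. If a port is in row $j$, we can choose their radius between $\rho\varepsilon y_j$ and $2\rho\varepsilon y_j$, for a small absolute constant $\rho$. Horizontal chains stay within the range of heights of their row, and the other chains cross the gaps between rows. As there are finitely many types of tile, no further contacts arise when $\rho$ and $\varepsilon$ are small. Moreover, a disc at height $y$ is at Euclidean distance $\Omega(\varepsilon y)$ from all discs not tangent to it.

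Euclidean discs in the upper half-plane are hyperbolic discs. Ours have Euclidean radius $\Theta(\varepsilon y)$ at height $y$, and hence hyperbolic radius $\Theta(\varepsilon)$. The bound on distances follows in the same way. Finally, each connecting chain has $\cO(1/y_j)\le 2^{\cO(1+\varepsilon m)}$ discs.
\end{proof}

\subsection{Deducing Theorem~\ref{thm:lower}}

It remains to choose the scale.

\mainlower*

\begin{proof}
Suppose such an algorithm exists, and consider an $m$-grid formula with $m$ large. Choose $r=r(m)$ tending to infinity so slowly that $r\le\sqrt m$ and $g(r)\le m$. Apply Lemmas~\ref{lem:wired} and~\ref{lem:discs} with $\varepsilon=C/r$. Here $C$ is a constant large enough that the set $P$ of hyperbolic centres of the discs is $(2/r)$-spaced.

Let $R_v$ be the radius of the disc centred at $v$. Then $|uv|=R_u+R_v$ if the two discs are tangent, and $|uv|\ge R_u+R_v+\Omega(\varepsilon)$ otherwise. So a tour has length $2\sum_vR_v$ if it is a Hamiltonian cycle of the tangency graph, and is longer by $\Omega(\varepsilon)$ if it is not.

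Round the points to rational coordinates, moving each by at most $c\varepsilon/|P|$ for a small constant $c$. The resulting set is $(1/r)$-spaced. Any shortest tour of it is a Hamiltonian cycle of the tangency graph, provided one exists. Its encoding length, and the time needed to construct it, are at most
\[
m^{\cO(1)}2^{\cO(m/r)}=2^{\cO(m/r)}.
\]
Running the supposed algorithm and inspecting its output therefore decides satisfiability in time $2^{o(m)}$. This contradicts Theorem~\ref{thm:gridsat}.
\end{proof}

\end{document}
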